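\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title{On the packing dimension of exceptional projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Pd}{\dim_{\mathrm{p}}}
\newcommand{\Ad}{\dim_{\mathrm{A}}}
\newcommand{\Bd}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\ld}{\underline{d}}
\newcommand{\ud}{\overline{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
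\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Let $K \subset \R^{2}$ be a Borel set with $\Hd K = t \in (0,2)$. I prove that
$$\Hd \{e \in S^{1} : \Pd \pi_{e}(K) \leq u\} \lesssim_{t} (2u - t)^{2}, \qquad \tfrac{t}{2} \leq u < \min\{t,1\},$$
and that this is sharp up to the constant. If the projections are measured by Hausdorff dimension instead, the sharp bound, due to Ren and Wang, is $2u - t$. I also prove that the exceptional set estimates of Kaufman, Mattila, and Falconer remain sharp, in all dimensions, for the packing dimension of projections. This solves the ``mixed problem'' of Orponen, and refutes the expectation that its exceptional set always has dimension zero.
\end{abstract}

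\maketitle

\tableofcontents

\section{Introduction}

\subsection{The main results and previous work}
Write $\Hd$, $\Pd$, $\Bd$, and $\Ad$ for Hausdorff, packing, upper box, and Assouad dimension, and let $\pi_{e}(z) = z \cdot e$ for $e \in S^{1}$. This paper asks in how many directions a large set can have a projection which is small at \emph{every} scale. For $0 < t < 2$ and $t/2 \leq u < \min\{t,1\}$, define
\begin{displaymath} \tau(t,u) := \sup_{K} \Hd \{e \in S^{1} : \Pd \pi_{e}(K) \leq u\}, \end{displaymath}
where $K$ ranges over the Borel subsets of $\R^{2}$ with $\Hd K = t$. The first result determines the order of magnitude of $\tau$.

\begin{thm}\label{main}
There is an absolute constant $\mathbf{C}$ such that, for all $t$ and $u$ as above,
\begin{displaymath} \frac{(2u - t)^{2}}{9} \leq \tau(t,u) \leq \mathbf{C} \cdot \frac{(2u - t)^{2}}{\min\{t,2 - t\}^{4}}. \end{displaymath}
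The lower bound is realised by a compact set $K$ with $\Hd K = \Bd K = t$.
\end{thm}

In particular, if $\Hd K = t$ and $\Theta \subset S^{1}$ has $\Hd \Theta > 0$, then
\begin{equation}\label{sqrt} \sup_{e \in \Theta} \Pd \pi_{e}(K) \geq \tfrac{t}{2} + c_{t}\sqrt{\Hd \Theta} \end{equation}
for some $c_{t} > 0$, and the square root cannot be improved.

The second result gives the exact answer at the upper end of the range of $u$, in all dimensions. Let $G(n,k)$ be the Grassmannian of $k$-planes in $\R^{n}$, and let $\pi_{V}$ be the orthogonal projection to $V \in G(n,k)$.

\begin{thm}\label{endpoint}
Let $1 \leq k < n$ and $0 < t < n$. Then
\begin{displaymath} \sup_{K} \Hd \{V \in G(n,k) : \Pd \pi_{V}(K) < \min\{t,k\}\} = k(n - k) - |t - k|, \end{displaymath}
where $K$ ranges over the compact subsets of $\R^{n}$ with $\Hd K = t$. The same holds with $\Bd$ in place of $\Pd$. If $t \leq k$, one may also require that $\Bd K = t$.
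\end{thm}

I now describe the earlier work on these questions.

\subsubsection*{Hausdorff dimension}
Refining Marstrand's theorem \cite{Mar}, Kaufman \cite{Ka}, Mattila \cite{Ma}, and Falconer \cite{Fa} proved that every Borel set $K \subset \R^{n}$ with $\Hd K = t$ satisfies
\begin{equation}\label{KMF} \Hd \{V \in G(n,k) : \Hd \pi_{V}(K) < \min\{t,k\}\} \leq k(n - k) - |t - k|. \end{equation}
Since $\Hd \leq \Pd \leq \Bd$, this gives the inequality ``$\leq$'' in Theorem \ref{endpoint}. In the plane, Bourgain \cite{Bo} showed that the dimension of $\{e : \Hd \pi_{e}(K) \leq u\}$ tends to zero as $u \to t/2$. Ren and Wang \cite{RW}, building on \cite{OS}, found the sharp bound $2u - t$. It follows that $\tau(t,u) \leq 2u - t$. Theorem \ref{main} improves on this when $u$ is close to $t/2$; in other words, \eqref{sqrt} replaces a linear gain by a square root. The classical examples for these estimates, such as those in \cite{KM}, are built along a very sparse sequence of scales, and do not control the packing dimension of the projections.

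\subsubsection*{Assouad dimension and regular sets}
Orponen \cite{Or} proved that $\Ad \pi_{e}(K) \geq \min\{\Ad K,1\}$ outside a set of directions of Hausdorff dimension zero. Wu \cite{Wu} showed that this exceptional set is countable. For Ahlfors regular $K$, Wu obtained the same conclusion for the packing dimension of the projections; see also \cite{Or2}. Regularity of the directions can substitute for regularity of $K$: Marstrand's theorem holds relative to every uniformly perfect measure on $S^{1}$, by \cite{OS2,CSWZ}.

\subsubsection*{The mixed problem}
In \cite[Section 1.1]{Or}, Orponen asked for the size of
\begin{displaymath} E'(K) := \{e \in S^{1} : \Pd \pi_{e}(K) < \min\{\Hd K,1\}\}. \end{displaymath}
He had shown in \cite{Or1} that $\Pd E'(K)$ can be close to $1$. However, he knew of no example with $\Hd E'(K) > 0$, and expected that Kaufman's bound $\Hd E'(K) \leq \Hd K$ could be improved. In the introduction of \cite{Or2} he suggests, for upper box dimension, that the exceptional set may be zero-dimensional for every compact $K$. By Theorem \ref{endpoint}, both expectations are false. For instance, $\Hd E'(K)$ can be arbitrarily close to $1$ for a set with $\Hd K = \Bd K = 1$. Theorem \ref{main} shows that packing dimension nevertheless behaves better than Hausdorff dimension, and measures by how much.

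\subsubsection*{What is not proved}
I do not determine the exact value of $\tau(t,u)$, nor the correct dependence on $t$ of the constant in Theorem \ref{main}. I also do not know if the supremum in Theorem \ref{endpoint} is attained.

\subsection{Outline of the proofs}
This section is informal, and nothing later depends on it. Write $\epsilon = 2u - t$.

\subsubsection{The examples}
Let $K$ consist of the points $(x,y)$ for which the non-zero binary digits of $x$ and $y$ occupy positions in sets $A \subset \N$ and $B \subset \N$, respectively. Let the digits of $\theta$ occupy positions in $C \subset \N$. If $B + C \subset A$, then, ignoring carries, the digits of $x + \theta y$ occupy positions in $A$. One may take $A,B,C$ to be the integers in $[0,a\ell)$, $[0,b\ell)$, $[0,c\ell)$ modulo $\ell$, where $a = b + c$. This would give an exceptional set of dimension $c = \epsilon$. Such periodic sets are close in spirit to the finite-scale example of Orponen and Ren \cite{OR}.

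Carries cost about $\log N$ digits per period near the position $N$. So the period has to tend to infinity. The periods of $A$ and $B$ can be changed slowly at little cost. In contrast, the whole past of $C$ must be compatible with the current period of $B$, because $\theta$ multiplies all the digits of $y$. Hence $C$ sometimes has to obey two periodic constraints at once, and its lower density drops to about $\epsilon^{2}$.

\subsubsection{The upper bound}
The task is to find the same mechanism inside an arbitrary set. Let $q_{r}$ be the rate at which one exceptional projection branches at scale $2^{-r}$. Let $\Lambda$ be the set of those $y \in \N$ for which two exceptional directions lie at distance about $2^{-y}$. There are three steps.
\begin{itemize}
\item[(a)] Every $y \in \Lambda$ is an $O(\epsilon)$-almost period of the sequence $(q_{r})$.
\item[(b)] Up to an error $O(\epsilon)$, the sequence $(q_{r})$ takes the values $0$ and $1$, on longer and longer runs. Yet its mean is close to $t/2$ on all macroscopic intervals.
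\item[(c)] The almost periods of such a sequence have lower density $O_{t}(\epsilon^{2})$.
\end{itemize}
Step (b) borrows from \cite{Or} the idea that two nearby directions produce a sum set inside a tube, to which an inverse theorem applies. The choice of the two directions follows Wu \cite{Wu}. The inverse theorem is Hochman's \cite{Ho}, and it is the only deep result used in the proof of Theorem \ref{main}.

\section{Finding the examples}

Throughout the paper, $\N = \{1,2,\ldots\}$ and logarithms are in base $2$. The notation $f \lesssim g$ means that $f$ is at most an absolute constant times $g$.

\subsection{Sets defined by digit restrictions}
For $S \subset \N$, let $\ld(S)$ and $\ud(S)$ be the lower and upper density of $S$, and let $d(S)$ be their common value if they agree. Write
\begin{displaymath} \Gamma(S) := \Big\{\sum_{n \in S} \varepsilon_{n}2^{-n} : \varepsilon_{n} \in \{0,1\}\Big\}. \end{displaymath}
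It is standard that $\Hd \Gamma(S) = \ld(S)$ and $\Bd \Gamma(S) = \ud(S)$. I will also use that $\Hd$ is superadditive, and $\Bd$ subadditive, under Cartesian products.

\begin{definition}
A triple $(A,B,C)$ of subsets of $\N$ is \emph{$u$-good} if for every large $N$ there exist $M = o(N)$ and $S \subset \{1,\ldots,N\}$ such that
\begin{itemize}
\item[(i)] $|S| \leq (u + o(1))N$,
\item[(ii)] $S$ is a union of $o(N/\log N)$ intervals of integers,
\item[(iii)] $S$ contains every $n \leq N$ which lies in $A \setminus [1,M]$ or in $(B \setminus [1,M]) + C$.
\end{itemize}
\end{definition}

\begin{lemma}\label{carries}
Let $(A,B,C)$ be $u$-good, and let $p \in \N$. For $\theta_{1},\ldots,\theta_{p} \in \Gamma(C)$, the set
\begin{displaymath} \Gamma(A) + \theta_{1}\Gamma(B) + \ldots + \theta_{p}\Gamma(B) \end{displaymath}
can be covered by $2^{(u + o(1))N}$ intervals of length $2^{-N}$, uniformly in $\theta_{1},\ldots,\theta_{p}$.
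\end{lemma}

\begin{proof}
Consider a point $x + \theta_{1}y_{1} + \ldots + \theta_{p}y_{p}$. The first $M$ digits of $x,y_{1},\ldots,y_{p}$ can be chosen in $2^{o(N)}$ ways. Fix them. Multiplying out the remaining digits, without carrying, we find that the point is a constant plus $\sum_{n} m_{n}2^{-n}$. Here the $m_{n}$ are integers with $0 \leq m_{n} \leq pn + 1$, and $m_{n} = 0$ for $n \in \{1,\ldots,N\} \setminus S$ by (iii).

The terms with $n > N$ contribute $O_{p}(N2^{-N})$. For each interval $\{i,\ldots,j\}$ in (ii), the sum $\sum_{n = i}^{j} m_{n}2^{-n}$ is a multiple of $2^{-j}$ in $[0,(pN + 1)2^{1 - i}]$. So it takes at most $(pN + 2)2^{j - i + 1}$ values. By (ii), the product of these numbers is $2^{|S| + o(N)}$, and (i) completes the proof.
\end{proof}

\subsection{Changing the period slowly}

\begin{proposition}\label{slow}
Let $m \in \N$, and let $a,b,c \in (0,1)$ satisfy $a \geq \min\{b + 3c,\sqrt{b} + c\}$. Then there is an $a^{m}$-good triple $(A,B,C)$ with
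\begin{displaymath} d(A) = a^{m}, \qquad d(B) = b^{m}, \qquad c^{m + 1} \leq \ld(C) \leq \ud(C) \leq c. \end{displaymath}
\end{proposition}

\begin{proof}
The hypothesis gives $a \geq b + c$, and also
\begin{equation}\label{abc} \min\{1,x + c\} \cdot \min\{1,x' + c\} \leq a \qquad \text{for } x,x' \in (0,1] \text{ with } xx' = b. \end{equation}
Indeed, $(x + c)(x' + c) \leq b + 3c$, and one of $x,x'$ is at most $\sqrt{b}$.

\emph{The construction.} For $i \geq 0$, let $N_{i} := 2^{5^{i}}$ and $\ell_{i} := N_{i}^{2}$, and let $\omega_{i}(n)$ be the fractional part of $n/\ell_{i}$. For $j \geq m$, \emph{stage $j$} is the interval $(N_{j},N_{j + 1}] = (N_{j},N_{j}^{5}]$. During this stage, the period $\ell_{j}$ will replace the period $\ell_{j - m}$.

For $n$ in stage $j$, let $\lambda = \lambda(n)$ be the point of $[0,1]$ nearest to $\log n/\log N_{j} - 3$. Thus $\lambda = 0$ for $n \leq N_{j}^{3}$, and $\lambda = 1$ for $n \geq N_{j}^{4}$. Define
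\begin{align*} b_{j}(n) & := b^{\lambda}, & a_{j}(n) & := \max\{a,\min\{1,b^{\lambda} + c\}\},\\
b_{j - m}(n) & := b^{1 - \lambda}, & a_{j - m}(n) & := a/a_{j}(n). \end{align*}
Set $a_{i}(n) := a$ and $b_{i}(n) := b$ for $j - m < i < j$, and $a_{i}(n) := b_{i}(n) := 1$ for all remaining $i$. Then
\begin{equation}\label{params} \prod_{i} a_{i}(n) = a^{m}, \qquad \prod_{i} b_{i}(n) = b^{m}, \qquad \min\{1,b_{i}(n) + c\} \leq a_{i}(n) \leq 1. \end{equation}
For $i = j - m$, the lower bound on $a_{i}(n)$ is trivial if $a_{j}(n) = a$, and follows from \eqref{abc} otherwise. Note also that the values of $a_{i}$ and $b_{i}$ at the end of one stage agree with those at the start of the next. Let
\begin{align*} A & := \{n > N_{m} : \omega_{i}(n) < a_{i}(n) \text{ for all } i\},\\
B & := \{n > N_{m} : \omega_{i}(n) < b_{i}(n) \text{ for all } i\},\\
C & := \{n > N_{m} : \omega_{i}(n) < c \text{ for all } i \text{ such that } n \leq N_{i + m + 1}\}. \end{align*}

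\emph{The sets $A$ and $B$.} Let $N$ be large and in stage $j$, and put $M := N/\log N$. Let $\calI := \{j - m,\ldots,j - 1\}$ if $N \leq N_{j}^{3}$, and $\calI := \{j - m,\ldots,j\}$ otherwise. For $M < n \leq N$, we have $a_{i}(n) = b_{i}(n) = 1$ if $i \notin \calI$. Since $a_{i}$ and $b_{i}$ are Lipschitz functions of $\lambda$, there is a positive $\eta = o(1)$ such that
\begin{equation}\label{frozen} |a_{i}(n) - a_{i}(N)| \leq \eta \quad \text{and} \quad |b_{i}(n) - b_{i}(N)| \leq \eta, \qquad M < n \leq N, \: i \in \calI. \end{equation}
The periods $\ell_{i}$ with $i \in \calI$ lie between a fixed positive power of $N$ and $N^{2/3}$, and their consecutive ratios tend to infinity. Hence, uniformly in $x_{i} \in [0,1]$, the set
\begin{equation}\label{bohr} \{n \leq N : \omega_{i}(n) < x_{i} \text{ for all } i \in \calI\} \end{equation}
has $(\prod_{i \in \calI} x_{i} + o(1))N$ elements, and is a union of $O_{m}(N/\ell_{j - m}) = o(N/\log N)$ intervals. To see the first claim, impose the conditions one at a time, starting with the longest period. Together with \eqref{params} and \eqref{frozen}, this gives $d(A) = a^{m}$ and $d(B) = b^{m}$.

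Let $S$ be the set \eqref{bohr} with $x_{i} = \min\{1,a_{i}(N) + \eta\}$. Then (i) and (ii) hold with $u = a^{m}$, and $A \cap (M,N] \subset S$. Suppose that $n \in B$, $n > M$, $n' \in C$, and $n + n' \leq N$. For $i \in \calI$ we have $n' \leq N_{j + 1} \leq N_{i + m + 1}$, so $\omega_{i}(n') < c$. Therefore
\begin{displaymath} \omega_{i}(n + n') < \min\{1,b_{i}(N) + \eta + c\} \leq x_{i}. \end{displaymath}
This proves (iii).

\emph{The set $C$.} Let $N$ be in stage $j$. Every $n \in C \cap [1,N]$ has $\omega_{j - 1}(n) < c$, and $\ell_{j - 1} = o(N)$. So $\ud(C) \leq c$.

For $n$ in stage $j$ and $i > j$, we have $\omega_{i}(n) \leq 1/N_{j + 1}$. Thus, for large $j$, the only constraints on $C$ in stage $j$ are those with $j - m \leq i \leq j$. The constraints with $i < j$ define a set of period $\ell_{j - 1} = o(N_{j})$ and density $c^{m} + o(1)$. If $N \geq N_{j}^{3/2}$, then the set $\{n \leq N : \omega_{j}(n) < c\}$ has at least $cN - 1$ elements, and consists of $o(N/\ell_{j - 1})$ intervals. Hence
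\begin{equation}\label{densC} |C \cap [1,N]| \geq (c^{m + 1} - o(1))N. \end{equation}
This applies in particular at the end of each stage. If $N_{j} < N < N_{j}^{3/2}$, then the constraint with $i = j$ is void, so $|C \cap (N_{j},N]| \geq c^{m}(N - N_{j}) - o(N)$. Adding \eqref{densC} for $N_{j}$, we obtain \eqref{densC} for $N$. Hence $\ld(C) \geq c^{m + 1}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
We may assume $u > t/2$. Apply Proposition \ref{slow} with $m = 1$, $a = u$, $b = t - u$, and $c = (2u - t)/3$. The set $K = \Gamma(A) \times \Gamma(B)$ has $\Hd K = \Bd K = t$. By Lemma \ref{carries}, its projection in the direction $(1,\theta)$ has upper box dimension at most $u$ whenever $\theta \in \Gamma(C)$. Finally, $\Hd \Gamma(C) \geq c^{2}$.
\end{proof}

\begin{remark}
The same example gives Furstenberg sets of small packing dimension. With $s = c^{2}$, let
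\begin{displaymath} F := \{(\theta,x + \theta y) : \theta \in \Gamma(C), \, (x,y) \in K\}. \end{displaymath}
The lines parametrised by $K$ form a $t$-dimensional family, and each of them meets $F$ in Hausdorff dimension at least $s$. By Lemma \ref{carries}, $\Bd F \leq u + \ud(C) \leq \tfrac{t}{2} + \tfrac{5}{2}\sqrt{s}$.
\end{remark}

\subsection{Changing the period abruptly}
If the projections only need to have dimension below $1$, then a cruder construction is more efficient.

\begin{proposition}\label{abrupt}
Let $b,c > 0$ with $b + c < 1$, and let $0 < \eta < 1$. Then there exist $u < 1$ and a $u$-good triple $(A,B,C)$ with $\ld(A) \geq b + c - \eta$, $\ld(B) \geq b - \eta$, and $\ld(C) \geq c - \eta$.
\end{proposition}

\begin{proof}
Fix an integer $q$ with $1/q < \eta\min\{b,c\}$. Now let $N_{j} := 2^{2^{j}}$ and $\ell_{j} := qN_{j}$, and define $\omega_{j}$ and the stages $(N_{j},N_{j + 1}]$, $j \geq 0$, as before. For $x \in \{b,c,b + c\}$, let $S_{x}$ consist of those $n > N_{0}$ with $\omega_{j}(n) < x$, where $j$ is the stage of $n$. Put $A := S_{b + c}$, $B := S_{b}$, and $C := S_{c}$.

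Since $\omega_{j}(n) \leq 1/q$ for $n \leq N_{j}$, \emph{every} $n \in S_{x} \cap [1,N_{j + 1}]$ has $\omega_{j}(n) < x$. It follows that $B + C \subset A$. Moreover, $A \cap [1,N]$ consists of $O(\sqrt{N})$ intervals. So the triple is $\ud(A)$-good.

We have $|S_{x} \cap [1,N_{j}]| = (x + o(1))N_{j}$. Let $N$ be in stage $j$. If $N < x\ell_{j}$, then $S_{x}$ contains all the integers in $(N_{j},N]$, and $|S_{x} \cap [1,N]| \geq (x - o(1))N$. Otherwise $N_{j} \leq \eta N$, and $|S_{x} \cap [1,N]| \geq xN - 1 - N_{j}$. Hence $\ld(S_{x}) \geq x - \eta$.

It remains to count the integers up to $N$ outside $A$. Let $x = b + c$. If $N \leq \ell_{j}$, there are at least $(1 - x - o(1))N/q$ of them in $[1,N_{j}]$. If $N > \ell_{j}$, the complete periods of length $\ell_{j}$ contain at least $(1 - x - o(1))N/2$ of them. Hence $\ud(A) < 1$.
\end{proof}

\subsection{Proof of Theorem \ref{endpoint}}
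By \eqref{KMF}, only the lower bound needs proof. Write $p := n - k$. For a $k \times p$ matrix $\Theta$, let $V_{\Theta} := \{(x,\Theta^{T}x) : x \in \R^{k}\}$. The map $\Theta \mapsto V_{\Theta}$ is locally bi-Lipschitz. Up to a linear isomorphism of the target, the projection to $V_{\Theta}$ is $(x,y) \mapsto x + \Theta y$.

Suppose first that $t \leq k$. Fix $m \in \N$ and a small $b > 0$. Define $a$ by $ka^{m} + b^{m} = t$, and let $c := a - \sqrt{b}$. With the sets from Proposition \ref{slow}, put
\begin{displaymath} K := \Gamma(A)^{k} \times \Gamma(B) \times \{0\}^{p - 1}. \end{displaymath}
Then $\Hd K = \Bd K = t$. If the first column of $\Theta$ lies in $\Gamma(C)^{k}$, Lemma \ref{carries} applies to each coordinate of $x + \Theta y$, and gives $\Bd \pi_{V_{\Theta}}(K) \leq ka^{m} < t$. These matrices form a set of dimension at least $kc^{m + 1} + k(p - 1)$. Letting $b \to 0$ and then $m \to \infty$, this number tends to $t + k(p - 1) = kp - |t - k|$.

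Suppose next that $t > k$. For small $\delta > 0$, let $b := (t - k)/p + \delta$ and $c := 1 - b - \delta/2$. With the sets from Proposition \ref{abrupt}, put
\begin{displaymath} K_{0} := \Gamma(A) \times [0,1]^{k - 1} \times \Gamma(B)^{p}. \end{displaymath}
Then $\Hd K_{0} \geq t + p\delta - \delta/2 - (p + 1)\eta > t$ for small $\eta$. So $K_{0}$ has a compact subset $K$ with $\Hd K = t$. If the first row of $\Theta$ lies in $\Gamma(C)^{p}$, Lemma \ref{carries} applies to the first coordinate of $x + \Theta y$, and gives $\Bd \pi_{V_{\Theta}}(K) \leq u + k - 1 < k$. These matrices form a set of dimension at least $p(c - \eta) + (k - 1)p$. This tends to $kp - (t - k)$ as $\delta,\eta \to 0$. \qed

\section{Proof of the upper bound}

\subsection{Preliminaries}
For a bounded random vector $X$ and an integer $r \geq 0$, write $[X]_{r} := \lfloor 2^{r}X \rfloor$, rounding each coordinate. Let $H$ be Shannon entropy, let $I(\xi;\eta)$ be mutual information, and abbreviate $H_{r}(X) := H([X]_{r})$. The upper bound in Theorem \ref{main} will follow from the next statement.

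\begin{thm}\label{technical}
Let $0 < t < 2$ and $\epsilon := 2u - t > 0$, and write $\kappa := \tfrac{1}{2}\min\{t,2 - t\}$. Let $E \subset [0,1]$, and let $Z = (Z_{1},Z_{2})$ be a bounded random vector. Put $V := Z_{2}$ and $X_{\theta} := Z_{1} + \theta Z_{2}$. Assume that for some constant $C_{0}$, and for all $r \geq 0$, $z \in \Z^{2}$, and $\theta \in E$,
\begin{equation}\label{hyp} \Pb([Z]_{r} = z) \leq C_{0}2^{-tr}, \qquad H_{r}(V) \leq ur + C_{0}, \qquad H_{r}(X_{\theta}) \leq ur + C_{0}. \end{equation}
Then $\Hd E \lesssim \epsilon^{2}/\kappa^{4}$.
\end{thm}

\subsubsection{Reduction to Theorem \ref{technical}}
Let $K,t,u$ be as in the definition of $\tau$, and fix $0 < t' < t$ and $u' > u$. By Frostman's lemma, there is a bounded random point $Z \in K$ satisfying the first condition in \eqref{hyp} with exponent $t'$.

Suppose that $\Pd \pi_{e}(K) \leq u$. For every $\eta > 0$, the point $\pi_{e}(Z)$ lies with probability at least $1 - \eta$ in a closed set of upper box dimension at most $u + \eta$. Hence $\limsup_{r} H_{r}(\pi_{e}(Z))/r \leq u$, and so $H_{r}(\pi_{e}(Z)) - u'r$ is bounded from above.

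Rotate so that one such direction is vertical. The others are parallel to vectors $(1,\theta)$. By countable stability, it suffices to treat the $\theta$ in one unit interval for which the upper bound above is at most a given integer. A shear takes that interval to $[0,1]$. Now apply Theorem \ref{technical} with $t'$ and $u'$, and let $t' \to t$ and $u' \to u$.

\subsubsection{Conventions}
For the rest of the paper, fix the data of Theorem \ref{technical}. We may assume that $E$ is uncountable, and that $\epsilon$ is at most a small absolute constant times $\kappa^{2}$; otherwise there is nothing to prove. Constants in $O(\cdot)$ may depend on these data, but not on any direction or scale. Sums over $r < N$ start from $r = 0$.

Write $\xi \simeq \eta$ if each of the finitely valued random variables $\xi,\eta$ determines the other up to $O(1)$ possibilities. For instance, $[Z]_{r} \simeq ([X_{\theta}]_{r},[V]_{r})$. Together with \eqref{hyp}, this gives
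\begin{equation}\label{lower} \min\{H_{r}(V),H_{r}(X_{\theta})\} \geq (t - u)r - O(1) \quad \text{and} \quad I([X_{\theta}]_{r};[V]_{r}) \leq \epsilon r + O(1) \end{equation}
for $\theta \in E$.

\subsubsection{Information functions}
Let $\imath(\xi)$ be the random variable which equals $-\log \Pb(\xi = x)$ on the event $\{\xi = x\}$. Let $\imath(\xi \mid \eta) := \imath(\xi,\eta) - \imath(\eta) \geq 0$. Its expectation is $H(\xi \mid \eta)$. Consequently, $\xi \simeq \eta$ implies $\E|\imath(\xi) - \imath(\eta)| = O(1)$. We will also need that
\begin{equation}\label{mono} \E\big(\imath(\xi \mid \eta,\zeta) - \imath(\xi \mid \eta)\big)_{+} \leq 1, \end{equation}
and that, if $\xi$ takes at most $2^{w}$ values for each value of $\eta$, then
\begin{equation}\label{range} \E\big(\imath(\xi \mid \eta) - w\big)_{+} \leq 1. \end{equation}
In both cases the random variable $Y$ in the brackets satisfies $\E 2^{Y} \leq 1$, and $Y_{+} \leq 2^{Y}$.

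Write $P^{\theta}_{r} := \imath([X_{\theta}]_{r})$ and $Q_{r} := \imath([V]_{r})$. For $w \in \N$, define the \emph{branching rates}
\begin{displaymath} p^{\theta,w}_{r} := \frac{P^{\theta}_{r + w} - P^{\theta}_{r}}{w} \qquad \text{and} \qquad q^{w}_{r} := \frac{Q_{r + w} - Q_{r}}{w}. \end{displaymath}
They are non-negative, and have expectation at most $1$. Since $Q_{r + 1} - Q_{r}$ has these properties too, and by \eqref{range},
\begin{equation}\label{rates} \E|q^{w}_{r + 1} - q^{w}_{r}| \leq \frac{2}{w}, \qquad \E(q^{w}_{r} - 1)_{+} \leq \frac{1}{w}, \qquad \E\Big|\sum_{i < n} q^{w}_{r + i} - (Q_{r + n} - Q_{r})\Big| \leq 2w. \end{equation}
The same inequalities hold for $p^{\theta,w}$ and $P^{\theta}$.

\subsection{Comparing the branching in two directions}

\begin{lemma}\label{shift}
Let $\theta,\theta' \in E$ satisfy $2^{-y - 1} < |\theta - \theta'| \leq 2^{-y}$, where $y \geq 0$ is an integer. Then, for all $w,N \in \N$,
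\begin{displaymath} \sum_{r < N} \E|p^{\theta,w}_{r + y} - q^{w}_{r}| \leq 3\epsilon(N + y) + O(N/w + w). \end{displaymath}
\end{lemma}

\begin{proof}
Put $\xi_{r} := [X_{\theta'}]_{r + y}$, $\eta^{1}_{r} := [V]_{r}$, and $\eta^{2}_{r} := [X_{\theta}]_{r + y}$. For $k \in \{1,2\}$, let
\begin{displaymath} J^{k}_{r} := \imath(\xi_{r}) + \imath(\eta^{k}_{r}) - \imath(\xi_{r},\eta^{k}_{r}) \qquad \text{and} \qquad I^{k}_{r} := \E J^{k}_{r} = I(\xi_{r};\eta^{k}_{r}). \end{displaymath}
Since $X_{\theta} - X_{\theta'} = (\theta - \theta')V$, we have $(\xi_{r},\eta^{1}_{r}) \simeq (\xi_{r},\eta^{2}_{r})$. Therefore
\begin{equation}\label{Jdiff} \E|(J^{2}_{r} - J^{1}_{r}) - (P^{\theta}_{r + y} - Q_{r})| = O(1). \end{equation}
Omitting the index $k$, the chain rule shows that $J_{r + w} - J_{r}$ equals
\begin{displaymath} \big[\imath(\xi_{r + w} \mid \xi_{r}) - \imath(\xi_{r + w} \mid \xi_{r},\eta_{r})\big] + \big[\imath(\eta_{r + w} \mid \eta_{r}) - \imath(\eta_{r + w} \mid \eta_{r},\xi_{r + w})\big]. \end{displaymath}
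By \eqref{mono}, its negative part has expectation at most $2$. Hence $\E|J_{r + w} - J_{r}| \leq I_{r + w} - I_{r} + 4$. The sequence $I_{r}$ is non-decreasing, so summing over $r$ and using \eqref{Jdiff} gives
\begin{equation}\label{tele} \sum_{r < N} \E|p^{\theta,w}_{r + y} - q^{w}_{r}| \leq (I^{1}_{N + w} - I^{1}_{0}) + (I^{2}_{N + w} - I^{2}_{0}) + O(N/w). \end{equation}
Let $n := N + w$. By \eqref{lower},
\begin{displaymath} 0 \leq I^{1}_{0} \leq I^{1}_{n} \leq I([X_{\theta'}]_{n + y};[V]_{n + y}) \leq \epsilon(n + y) + O(1). \end{displaymath}
By \eqref{Jdiff}, \eqref{hyp}, and \eqref{lower},
\begin{align*} I^{2}_{n} - I^{2}_{0} & \leq I^{1}_{n} + H_{n + y}(X_{\theta}) - H_{y}(X_{\theta}) - H_{n}(V) + O(1)\\
& \leq I^{1}_{n} + u(n + y) - (t - u)(y + n) + O(1) \leq 2\epsilon(n + y) + O(1). \end{align*}
Inserting these estimates in \eqref{tele} proves the lemma.
\end{proof}

We record three consequences. First, for every $\theta \in E$ there is $\theta' \in E$ with $|\theta - \theta'| \geq \diam(E)/3$. Then $y = O(1)$, and the shift by $y$ can be removed using \eqref{rates}. Thus
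\begin{equation}\label{pq} \sum_{r < N} \E|p^{\theta,w}_{r} - q^{w}_{r}| \leq 3\epsilon N + O(N/w + w), \qquad \theta \in E. \end{equation}
Second, define
\begin{displaymath} \Lambda := \{y \in \N : 2^{-y - 1} < |\theta - \theta'| \leq 2^{-y} \text{ for some } \theta,\theta' \in E\}. \end{displaymath}
Combining Lemma \ref{shift} and \eqref{pq},
\begin{equation}\label{periods} \sum_{r < N} \E|q^{w}_{r + y} - q^{w}_{r}| \leq 12\epsilon N + O(N/w + w), \qquad y \in \Lambda \cap [1,N]. \end{equation}
Third,
\begin{equation}\label{conc} \E|Q_{n} - tn/2| \leq 2\epsilon n + O(\sqrt{n}), \qquad n \in \N. \end{equation}
To see this, fix $\theta \in E$. We have $\imath([Z]_{n}) \geq tn - O(1)$ almost surely. So \eqref{mono} gives $\E(tn - P^{\theta}_{n} - Q_{n})_{+} = O(1)$. Since also $\E(P^{\theta}_{n} + Q_{n}) \leq 2un + O(1)$, it follows that $\E|P^{\theta}_{n} + Q_{n} - tn| \leq \epsilon n + O(1)$. On the other hand, \eqref{pq} and \eqref{rates} with $w = \lceil \sqrt{n} \rceil$ give $\E|P^{\theta}_{n} - Q_{n}| \leq 3\epsilon n + O(\sqrt{n})$. These two estimates imply \eqref{conc}.

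\subsection{Applying Hochman's inverse theorem}
The aim of this section is to show that the branching is nearly always maximal or absent, even when it is measured over long windows.

\begin{proposition}\label{zeroOne}
For all sufficiently large $m \in \N$,
\begin{displaymath} \limsup_{N \to \infty} \frac{1}{N}\sum_{r < N} \E \dist(q^{m}_{r},\{0,1\}) \lesssim \epsilon. \end{displaymath}
\end{proposition}

Let $\calD_{i}$ be the dyadic intervals of length $2^{-i}$, and let $\nu$ be a probability measure on $\R$. For $D \in \calD_{i}$ with $\nu(D) > 0$, let $\nu_{D}$ be the normalised restriction. Call $D$ \emph{uniform} for $\nu$ if $H(\nu_{D},\calD_{i + m}) > (1 - \epsilon)m$, and \emph{atomic} if $H(\nu_{D},\calD_{i + m}) < \epsilon m$. Let $U_{i}(\nu)$ be the total $\nu$-measure of the uniform intervals in $\calD_{i}$. Here is \cite[Theorem 2.7]{Ho}.

\begin{thm}[Hochman]\label{hochman}
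Given $\epsilon > 0$ and $m \in \N$, there is $\delta_{0} > 0$ such that the following holds for all large $n$. Let $\nu,\nu'$ be probability measures on $[0,1]$ with
\begin{displaymath} H(\nu \ast \nu',\calD_{n}) < H(\nu,\calD_{n}) + \delta_{0}n. \end{displaymath}
Then there are disjoint sets $\mathcal{U},\mathcal{A} \subset \{1,\ldots,n\}$ with $|\mathcal{U} \cup \mathcal{A}| > (1 - \epsilon)n$ such that $U_{i}(\nu) > 1 - \epsilon$ for $i \in \mathcal{U}$, and the atomic intervals for $\nu'$ in $\calD_{i}$ have total $\nu'$-measure greater than $1 - \epsilon$ for $i \in \mathcal{A}$.
\end{thm}

We use it in the following form. If $n$ is large, and $\nu,\nu'$ are supported on $2^{-n}\Z \cap [0,1)$, then
\begin{equation}\label{linear} \sum_{i = 1}^{n - m} U_{i}(\nu) \geq H(\nu') - 5\epsilon n - \delta_{0}^{-1}\big(H(\nu \ast \nu') - H(\nu)\big). \end{equation}
Indeed, if the hypothesis of Theorem \ref{hochman} fails, the right hand side is negative. If it holds, then
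\begin{displaymath} H(\nu') = \frac{1}{m}\sum_{i = 1}^{n} H(\nu',\calD_{i + m} \mid \calD_{i}) + O(m) \leq |\mathcal{U}| + 3\epsilon n + O(m), \end{displaymath}
while the left hand side of \eqref{linear} is at least $(1 - \epsilon)(|\mathcal{U}| - m)$. Since $H(\nu \ast \nu') \geq H(\nu)$, this gives \eqref{linear}.

The sum set that we will encounter has summands which are only nearly independent. The next lemma is a substitute for the asymmetric Balog--Szemer\'edi--Gowers theorem. Like the entropic form of the symmetric theorem in \cite{Ta}, it works with conditionally independent copies.

\begin{lemma}\label{copies}
Let $\xi,v$ be finitely valued integer random variables. Let $\xi_{0},\ldots,\xi_{k}$ be conditionally independent copies of $\xi$ given $v$, and write $D_{j} := (\xi_{1} - \xi_{0},\ldots,\xi_{j} - \xi_{0})$. Then
\begin{displaymath} H(\xi_{0} \mid D_{k},v) \geq H(v) - (k + 1)\big(I(\xi;v) + I(\xi + v;v)\big). \end{displaymath}
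\end{lemma}

\begin{proof}
By conditional independence, $I(\xi_{0},\ldots,\xi_{k};v) \leq (k + 1)I(\xi;v)$. Hence
\begin{displaymath} H(\xi_{0} + v \mid D_{k}) \geq H(\xi_{0} + v \mid D_{k},\xi_{0}) = H(v \mid \xi_{0},\ldots,\xi_{k}) \geq H(v) - (k + 1)I(\xi;v). \end{displaymath}
The pair $(\xi_{0} + v,D_{k})$ carries the same information as $(\xi_{0} + v,\ldots,\xi_{k} + v)$. So, in the same way, $I(\xi_{0} + v;v \mid D_{k}) \leq (k + 1)I(\xi + v;v)$. Finally,
\begin{displaymath} H(\xi_{0} \mid D_{k},v) = H(\xi_{0} + v \mid D_{k}) - I(\xi_{0} + v;v \mid D_{k}). \qedhere \end{displaymath}
\end{proof}

\begin{proof}[Proof of Proposition \ref{zeroOne}]
Fix a large $m$, and take $\delta_{0}$ from Theorem \ref{hochman}. Let $k := \lceil 1/(\epsilon\delta_{0}) \rceil$ and $\delta := \epsilon/k$. For a bounded sequence $(x_{r})$, let $\langle x_{r} \rangle$ be the limit of the averages $\tfrac{1}{N}\sum_{r < N} x_{r}$ along a fixed non-principal ultrafilter. Choose the ultrafilter so that it realises the upper limit in the proposition. The functional $\langle \cdot \rangle$ is linear, monotone, and shift invariant. By telescoping, \eqref{hyp} gives
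\begin{equation}\label{avg} \langle H([Z]_{r + n} \mid [Z]_{r}) \rangle \geq tn \quad \text{and} \quad \langle H([X_{\theta}]_{r + n} \mid [X_{\theta}]_{r}) \rangle \leq un, \qquad n \in \N, \: \theta \in E. \end{equation}

\emph{Choosing two directions.} For $\theta \in E$, let
\begin{displaymath} \Phi_{\theta}(n) := \langle H([X_{\theta}]_{r + n} \mid [Z]_{r}) \rangle \leq un + O(1). \end{displaymath}
The chain rule gives $\Phi_{\theta}(n + n') \geq \Phi_{\theta}(n) + \Phi_{\theta}(n') - O(1)$. So $\Phi_{\theta}(n)/n$ converges, by Fekete's lemma. Since $E$ is uncountable, there are numbers $\phi,n_{0}$ and an infinite set $E_{0} \subset E$ such that
\begin{equation}\label{fekete} |\Phi_{\theta}(n) - \phi n| \leq \delta n, \qquad \theta \in E_{0}, \: n \geq n_{0}. \end{equation}
Pick distinct $\theta,\theta' \in E_{0}$, and define $n$ by $2^{-n - 1} < |\theta - \theta'| \leq 2^{-n}$. We may take $n$ as large as we like.

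\emph{A sum set inside a tube.} For each $r \geq 0$, consider
\begin{displaymath} T := ([Z]_{r},[X_{\theta}]_{r + n}), \qquad \xi := [X_{\theta}]_{r + 2n}, \qquad v := [(\theta' - \theta)V]_{r + 2n}. \end{displaymath}
Then $\xi + v$ differs from $[X_{\theta'}]_{r + 2n}$ by at most $1$. Moreover,
\begin{displaymath} T \simeq ([Z]_{r},[X_{\theta'}]_{r + n}) \qquad \text{and} \qquad (T,v) \simeq [Z]_{r + n}. \end{displaymath}
Consequently, up to errors $O(1)$,
\begin{align*} \langle H(\xi \mid T) \rangle & = \Phi_{\theta}(2n) - \Phi_{\theta}(n),\\
\langle H(\xi + v \mid T) \rangle & = \Phi_{\theta'}(2n) - \Phi_{\theta'}(n),\\
\langle H(\xi \mid T,v) \rangle = \langle H(\xi + v \mid T,v) \rangle & = \Phi_{\theta}(n). \end{align*}
By \eqref{fekete}, both $\langle I(\xi;v \mid T) \rangle$ and $\langle I(\xi + v;v \mid T) \rangle$ are at most $5\delta n$. Also, by \eqref{avg},
\begin{displaymath} \langle H(v \mid T) \rangle = \langle H([Z]_{r + n} \mid [Z]_{r}) \rangle - \Phi_{\theta}(n) + O(1) \geq (t - u)n - O(1). \end{displaymath}

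Let $\xi_{0},\ldots,\xi_{k}$ be conditionally independent copies of $\xi$ given $(T,v)$, and put $h_{j} := \langle H(\xi_{0} \mid D_{j},T,v) \rangle$. Applying Lemma \ref{copies} conditionally on $T$, we get
\begin{displaymath} n \geq h_{0} \geq h_{1} \geq \ldots \geq h_{k} \geq (t - u - 21\epsilon)n. \end{displaymath}
Fix $j < k$ with $h_{j} - h_{j + 1} \leq n/k \leq \epsilon\delta_{0}n$. Given $(D_{j},T,v)$, the variables $\xi_{j + 1}$ and $-\xi_{0}$ are independent, and $\xi_{j + 1}$ has the law of $\xi$ given $(T,v)$. Therefore
\begin{displaymath} h_{j} - h_{j + 1} = \langle I(\xi_{0};\xi_{j + 1} - \xi_{0} \mid D_{j},T,v) \rangle = \langle H(\xi_{j + 1} - \xi_{0} \mid D_{j},T,v) - H(\xi \mid T,v) \rangle. \end{displaymath}
Each of $\xi_{j + 1}$ and $-\xi_{0}$ ranges in a block of $2^{n}$ consecutive integers determined by $T$, and the block of $\xi_{j + 1}$ is dyadic. Identify both blocks with $2^{-n}\Z \cap [0,1)$. Apply \eqref{linear} to the conditional laws $\nu$ of $\xi_{j + 1}$ and $\nu'$ of $-\xi_{0}$, and average. Since $h_{j} \geq h_{k}$, there is an index $1 \leq i \leq n - m$ with
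\begin{equation}\label{manyUniform} \langle \E U_{i}(\nu) \rangle \geq t - u - 27\epsilon. \end{equation}

\emph{Interpreting \eqref{manyUniform}.} Write $r' := r + n + i$ and $\zeta := (T,v,[X_{\theta}]_{r'})$. Then $\E U_{i}(\nu) = \Pb(G)$, where $G$ is the event that the conditional law of $[X_{\theta}]_{r' + m}$, given the value of $\zeta$, has entropy greater than $(1 - \epsilon)m$. Abbreviate $Y := \imath([X_{\theta}]_{r' + m} \mid \zeta)$ and $p := p^{\theta,m}_{r'}$. The event $G$ is determined by $\zeta$. So, by \eqref{range},
\begin{displaymath} \E[\mathbf{1}_{G}(m - Y)_{+}] = \E[\mathbf{1}_{G}(m - Y)] + \E[\mathbf{1}_{G}(Y - m)_{+}] \leq \epsilon m + 1. \end{displaymath}
By \eqref{mono}, $\E(Y - mp)_{+} \leq 1$. Hence $\E[\mathbf{1}_{G}(1 - p)_{+}] \leq \epsilon + 2/m$. We now use the pointwise inequality
\begin{displaymath} \dist(p,\{0,1\}) \leq p\mathbf{1}_{G^{c}} + |p - 1|\mathbf{1}_{G} = p - \mathbf{1}_{G} + 2 \cdot \mathbf{1}_{G}(1 - p)_{+}. \end{displaymath}
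Together with \eqref{avg}, \eqref{manyUniform}, and shift invariance, it gives
\begin{displaymath} \langle \E\dist(p^{\theta,m}_{r},\{0,1\}) \rangle \leq u - (t - u - 27\epsilon) + 2\epsilon + 4/m = 30\epsilon + 4/m. \end{displaymath}
By \eqref{pq}, replacing $p^{\theta,m}_{r}$ by $q^{m}_{r}$ costs at most $3\epsilon + O(1/m)$. This completes the proof.
\end{proof}

\subsection{A lemma on almost periods}
This section is purely combinatorial, and it is where the square appears. A \emph{seminorm} on $\Z$ is an even subadditive function $\|\cdot\| \colon \Z \to [0,\infty)$ with $\|0\| = 0$. To a seminorm we associate the function
\begin{displaymath} \varphi(x) := \max\{\|y\| : y \in \Z, \, |y| \leq x\}, \qquad x \geq 0. \end{displaymath}

\begin{proposition}\label{square}
Let $\Lambda \subset \N$ and $\rho > 0$. Assume that for every large $Y \in \N$ there is a seminorm $\|\cdot\|_{Y}$ on $\Z$ such that
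\begin{itemize}
\item[\textup{(S1)}] $\|y\|_{Y} \leq \rho$ for all $y \in (\Lambda \cup \{1\}) \cap [1,Y]$,
\item[\textup{(S2)}] $\|y\|_{Y} \geq 1$ for some $y \in [1,Y]$,
\item[\textup{(S3)}] $\limsup_{Y \to \infty} \|y\|_{Y} \leq \rho$ for every fixed $y \in \N$.
\end{itemize}
Then $\ld(\Lambda) \leq 10^{4}\rho^{2}$.
\end{proposition}

The proof uses the following variant of Ruzsa's covering argument.

\begin{lemma}\label{cover}
Let $0 \leq L \leq Y$ be integers with $Y \geq 1$. Let $S \subset \Z$ be non-empty with $\diam S \leq Y$, and assume that $\|s\| \leq \rho$ for all $s \in S \cup \{1\}$. Put $S' := S + \{0,\ldots,L\}$ and $n := 4Y/|S'|$. Then
\begin{displaymath} \varphi(Y) \leq \varphi(2nL) + 5n\rho. \end{displaymath}
In particular, taking $L = 0$, we have $|S|\varphi(Y) \leq 20\rho Y$.
\end{lemma}

\begin{proof}
Choose a maximal set $\calX \subset \{0,\ldots,Y\}$ containing $0$ for which the translates $x + S'$, $x \in \calX$, are disjoint. They lie in an interval of length $3Y$, so $|\calX| \leq n$. By maximality, for each $y \in \{0,\ldots,Y\}$ there is $x(y) \in \calX$ with $y - x(y) \in S' - S'$, and we take $x(0) = 0$.

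Every step of the walk $x(0),x(1),\ldots,x(y)$ lies in $1 + (S' - S') + (S' - S')$. After erasing loops, at most $n - 1$ steps remain. So $y$ is a sum of at most $2n$ elements of $S' - S'$, and at most $n$ ones. Hence $y$ is a sum of an integer of modulus at most $2nL$, and at most $5n$ integers of seminorm at most $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{square}]
Assume that $\ld(\Lambda) > 10^{4}\rho^{2}$. By (S1), (S2), and the last part of Lemma \ref{cover}, there is $Y_{0}$ such that
\begin{equation}\label{twoSided} 10^{4}\rho^{2}x \leq |\Lambda \cap [1,x]| \leq 20\rho x, \qquad x \geq Y_{0}. \end{equation}
In particular, $\rho \leq 1/500$. Put $R := 1/(250\rho) \geq 2$. Comparing \eqref{twoSided} at $x$ and $Rx$, we see that
\begin{equation}\label{noGaps} \Lambda \cap (x,Rx] \neq \emptyset, \qquad x \geq Y_{0}. \end{equation}

By (S3), we can fix $Y \geq Y_{0}$ so large that the function $\varphi$ of $\|\cdot\|_{Y}$ satisfies $\varphi(RY_{0}) \leq 2\rho$. Let $L$ be the least integer with $\varphi(L) \geq 1/3$. Then $RY_{0} < L \leq Y$ and $\varphi(L) \leq 1/3 + \rho$.

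Let $S := \Lambda \cap [1,Y]$. By the last part of Lemma \ref{cover}, each interval $[jL,(j + 1)L)$ contains at most $60\rho L$ points of $S$. So $S$ meets at least $|S|/(60\rho L)$ of these intervals. Using only the even or only the odd $j$, we find that $S' := S + \{0,\ldots,L\}$ satisfies
\begin{displaymath} |S'| \geq \frac{|S|}{120\rho} \geq \frac{10^{4}\rho Y}{120}, \qquad \text{that is,} \qquad \frac{4Y}{|S'|} \leq 12R. \end{displaymath}
Lemma \ref{cover} now gives
\begin{equation}\label{first} 1 \leq \varphi(Y) \leq \varphi(24RL) + 60R\rho. \end{equation}

It remains to see that $\varphi$ cannot grow much between $L$ and $24RL$. Division with remainder shows that
\begin{equation}\label{division} \varphi(x) \leq \varphi(y) + \rho x/y, \qquad y \in S, \: x \geq 0. \end{equation}
Let $y$ be the largest element of $\Lambda \cap [1,L]$, and let $y'$ be the next element of $\Lambda$. By \eqref{noGaps}, we have $y > L/R > Y_{0}$, and then $L < y' \leq Ry$. By \eqref{division},
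\begin{displaymath} \varphi(y') \leq \varphi(L) + R\rho < 1. \end{displaymath}
Thus $y' < Y$, so $y' \in S$. A second application of \eqref{division} gives $\varphi(24RL) \leq \varphi(y') + 24R\rho$. Inserting this in \eqref{first}, we obtain
\begin{displaymath} 1 \leq \frac{1}{3} + \rho + 85R\rho \leq \frac{1}{3} + \frac{1}{500} + \frac{85}{250}, \end{displaymath}
which is false.
\end{proof}

\subsection{Conclusion of the proof}
We return to the set $\Lambda$ associated with $E$. Let $n(y)$ be the least number of subsets of $E$ of diameter at most $2^{-y}$ needed to cover $E$. Then $n(y + 1) \leq 2n(y)$ for all $y$, and $n(y + 1) \leq n(y)$ if $y \in \N \setminus \Lambda$. Hence
\begin{equation}\label{dimDensity} \Hd E \leq \ld(\Lambda). \end{equation}
So Theorem \ref{technical} will follow from Proposition \ref{square}, once we construct the seminorms with $\rho \lesssim \epsilon/\kappa^{2}$.

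Fix $w \geq 2/\epsilon$ so large that the term $O(N/w)$ in \eqref{periods} is at most $\epsilon N$. Abbreviate $q_{r} := q^{w}_{r}$, and define
\begin{displaymath} \Delta_{N}(y) := \frac{1}{N}\sum_{r < N} \E|q_{r + y} - q_{r}|, \qquad y \geq 0. \end{displaymath}
I claim that there is an absolute constant $C_{1} \geq 1$ such that, for all large $N$,
\begin{align} \Delta_{N}(y) & \leq C_{1}\epsilon, && y \in (\Lambda \cup \{1\}) \cap [1,N], \label{D1}\\
\max_{0 \leq y \leq Y} \Delta_{N}(y) & \geq \kappa - C_{1}\epsilon N/Y, && 1 \leq Y \leq N, \label{D2} \end{align}
and also
\begin{equation}\label{D3} \limsup_{N \to \infty} \Delta_{N}(y) \leq C_{1}\epsilon, \qquad y \in \N. \end{equation}

The estimate \eqref{D1} follows from \eqref{periods} and \eqref{rates}.

For \eqref{D2}, note that \eqref{rates} and \eqref{conc} give, for large $N$,
\begin{displaymath} \E\Big|\frac{1}{Y}\sum_{y < Y} q_{r + y} - \frac{t}{2}\Big| \lesssim \frac{\epsilon N}{Y}, \qquad r < N, \: 1 \leq Y \leq N. \end{displaymath}
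So the average of $\Delta_{N}(y)$ over $y < Y$ is at least $\tfrac{1}{N}\sum_{r < N} \E|q_{r} - t/2|$, up to an error $\lesssim \epsilon N/Y$. Since $\dist(t/2,\{0,1\}) = \kappa$, it remains to check that $q_{r}$ is within distance $\lesssim \epsilon$ of $\{0,1\}$ on average.

For this, let $m$ be large, and let $\beta_{r} \in \{0,1\}$ be a point nearest to $q^{m}_{r}$. Whichever value $\beta_{r}$ takes,
\begin{displaymath} \sum_{i < m} |q_{r + i} - \beta_{r}| \leq \Big|\sum_{i < m} q_{r + i} - m\beta_{r}\Big| + 2\sum_{i < m} (q_{r + i} - 1)_{+}. \end{displaymath}
Therefore, by \eqref{rates},
\begin{displaymath} \frac{1}{m}\sum_{i < m} \E|q_{r + i} - \beta_{r}| \leq \E\dist(q^{m}_{r},\{0,1\}) + \frac{2w}{m} + \frac{2}{w} =: e_{r}. \end{displaymath}
By Proposition \ref{zeroOne}, $\limsup_{N} \tfrac{1}{N}\sum_{r < N} e_{r} \lesssim \epsilon$ for all large $m$. This completes the proof of \eqref{D2}. It also yields \eqref{D3}, because for $m \geq \max\{y,y/\epsilon\}$,
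\begin{displaymath} \frac{1}{m}\sum_{i < m} \E|q_{r + i + y} - q_{r + i}| \leq 2e_{r} + \frac{2y}{m} \leq 2e_{r} + 2\epsilon. \end{displaymath}

The function $\Delta_{N}$ is not quite subadditive, so we truncate. Given a large $Y$, let $N := \lfloor \kappa Y/(4C_{1}\epsilon) \rfloor$. Recalling that $\epsilon/\kappa^{2}$ is small, we have
\begin{displaymath} Y/N \leq 8C_{1}\epsilon/\kappa \leq \kappa/8. \end{displaymath}
Let $g_{r} := q_{r}$ for $0 \leq r < N$, and $g_{r} := 0$ for all other $r \in \Z$. Then
\begin{displaymath} \|y\|_{Y} := \frac{2}{\kappa N}\sum_{r \in \Z} \E|g_{r + y} - g_{r}| \end{displaymath}
is a seminorm on $\Z$. Since $\E q_{r} \leq 1$,
\begin{displaymath} \Big|\frac{\kappa}{2}\|y\|_{Y} - \Delta_{N}(y)\Big| \leq \frac{2y}{N} \leq \frac{16C_{1}\epsilon}{\kappa} \leq \frac{\kappa}{4}, \qquad 0 \leq y \leq Y. \end{displaymath}
Thus \eqref{D1} and \eqref{D3} give (S1) and (S3) with $\rho := 34C_{1}\epsilon/\kappa^{2}$. By \eqref{D2}, some $y \leq Y$ has $\Delta_{N}(y) \geq 3\kappa/4$, and this gives (S2). Now \eqref{dimDensity} and Proposition \ref{square} show that
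\begin{displaymath} \Hd E \leq \ld(\Lambda) \leq 10^{4}\rho^{2} \lesssim \epsilon^{2}/\kappa^{4}. \end{displaymath}
This proves Theorem \ref{technical}, and with it Theorem \ref{main}.

\end{document}
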